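\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{classification}[thm]{Classification}
\newtheorem{construction}[thm]{Construction}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rema}[thm]{Remark}
\newtheorem{classlist}[thm]{Classification list}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}

\title[Gorenstein Fano threefolds with a two-torus action]{Gorenstein Fano threefolds with a two-torus action\\ beyond the log terminal case}
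\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J30, 14L30}

\begin{document}

\begin{abstract}
We determine all $\QQ$-factorial Gorenstein Fano threefolds with an effective two-torus action that are not log terminal, without restriction on the Picard number. In particular, this removes the assumption of log terminality from the classification of B\"auerle and Hausen in Picard number one.
\end{abstract}

\maketitle

\section{Introduction}

This article is about singular Fano threefolds with a large symmetry group. The ground field $\KK$ is algebraically closed of characteristic zero. A \emph{Gorenstein Fano variety} is a normal projective variety $X$ whose anticanonical divisor $-\cK_X$ is Cartier and ample. A \emph{two-torus action} is an effective action of a two-dimensional algebraic torus.

Among the $\QQ$-factorial Fano threefolds of Picard number one with a two-torus action, the terminal ones were determined in~\cite{BHHN}. B\"auerle and Hausen~\cite{BH} showed that the non-toric, Gorenstein, log terminal ones form $538$ families. Related work includes the approach to the canonical Gorenstein case by divisorial polytopes~\cite{IMT}, the almost homogeneous threefolds of small Gorenstein index in~\cite{IRW}, and the Gorenstein threefolds with a $\KK^*$-action and maximal orbit quotient $\PP_2$ in~\cite{Gh}. Log terminality is essential for the method of~\cite{BH}. It bounds the number of relations of the Cox ring and makes the search finite, and \cite[Remark~2.25]{BH} exhibits an infinite series of examples that appears once it is dropped. For Gorenstein Fano threefolds without a group action, Ishii proved that isolated non-rational singularities occur only on cones~\cite{Is1}, and she began the study of one-dimensional non-rational loci~\cite{Is2}.

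We settle the non log terminal case for $\QQ$-factorial Gorenstein Fano threefolds with a two-torus action, in every Picard number. The varieties are specified by their Cox rings. A \emph{family} consists of the varieties whose graded Cox rings differ only in the coefficients of the defining trinomials. A \emph{series} is an infinite collection of families indexed by integers.

\begin{classification}\label{main}
Let $X$ be a $\QQ$-factorial Gorenstein Fano threefold with a two-torus action that is not log terminal. Then $X$ is rational, its non log terminal locus is a smooth rational curve of anticanonical degree one, and its Picard number is at most two. Moreover, $X$ belongs to exactly one of the following families.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c}
\hline
Picard number & Varieties & Specifying data\\ \hline
1 & 2 series of cones, with several parameters & \ref{list:multi}\\
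1 & 1 further series with several parameters & \ref{list:multi}\\
1 & 30 series with one parameter & \ref{list:two}, \ref{list:Aser}, \ref{list:Bser}\\
1 & 2 sporadic one-dimensional families & \ref{list:two}\\
1 & 77 sporadic varieties & \ref{list:Aspor}, \ref{list:Bspor}\\
2 & $X(S,A)=\Proj\bigoplus_{i,j\ge0}H^0(S,iA-j\cK_S)$ & \ref{constr:rho2}\\ \hline
\end{tabular}
\end{center}
In the last line, the algebra is graded by $i+j$, the surface $S$ runs through a list of rational elliptic $\KK^*$-surfaces consisting of $22$ single surfaces and $4$ one-dimensional families, and $A$ is any ample Cartier class on $S$. Conversely, all these varieties have the properties assumed for $X$.
\end{classification}

Together with \cite[Classification~1.1]{BH}, this gives the following.

\begin{coro}
The non-toric $\QQ$-factorial Gorenstein Fano threefolds of Picard number one with a two-torus action are the members of the $538$ families of~\cite{BH} and of the families of Section~\ref{sec:lists}.
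\end{coro}

While the anticanonical degrees in~\cite{BH} are at most $54$, every positive even integer occurs in our lists. The Cox rings of the cones can have any number of relations; all the others have at most two. The series of \cite[Remark~2.25]{BH} is the case $p=q=d=1$, $j=3$ of List~\ref{list:multi}(iii).

The proof needs no computer. A vanishing argument shows that the non log terminal locus is a line. To bound the Picard number, we follow Ishii's idea~\cite{Is1,Is2} of contracting, on a terminal model, extremal rays that are positive on the discrepancy divisor; the birational steps are controlled by a theorem of Andreatta and Tasin~\cite{AT}. As in~\cite{BH}, the Gorenstein property then yields an identity among unit fractions. Evaluated on the line, this identity has only two terms, and it can be solved although the exponents are unbounded.

Section~\ref{sec:cox} collects the background on Cox rings, and Section~\ref{sec:locus} treats the non log terminal locus. Sections~\ref{sec:one} and~\ref{sec:two} elaborate Picard numbers one and two. The lists are given in Section~\ref{sec:lists}.

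\section{Cox rings for torus actions of complexity one}\label{sec:cox}

We use the theory of \cite{HH,HS}, as presented in \cite[Sections~3.3, 3.4 and~4.4]{ADHL} and \cite[Section~2]{BH}. It is convenient for us to express it by gradings instead of defining matrices.

\begin{construction}
A \emph{datum} consists of the following.
\begin{itemize}
\item A set of $N$ variables, divided into \emph{leaves} numbered $0,\dots,r$, where $r\ge2$, and a possibly empty set of \emph{free} variables.
\item For each leaf, a monomial $M_i$ of total degree at least two that involves exactly the variables of this leaf.
\item A grading of the variables by an abelian group $K$, generated by their degrees, such that all $M_i$ have the same degree $\mu$.
\end{itemize}
For pairwise linearly independent $a_0,\dots,a_r\in\KK^2$, let $R$ be the $K$-graded algebra generated by the variables subject to the trinomial relations
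\[
\det\begin{bmatrix}M_i&M_{i+1}&M_{i+2}\\ a_i&a_{i+1}&a_{i+2}\end{bmatrix}=0,\qquad i=0,\dots,r-2.
\]
At a point of $\Spec R$, either all of the $M_i$ vanish or at most one does. A variable is \emph{solitary} if it forms a leaf on its own. \emph{In additive formulas, a variable stands for its degree.} We set
\[
\kappa:=\sum_t t-(r-1)\mu\in K,
\]
where $t$ runs through all variables.

Let $g_i$ be the greatest common divisor of the exponents of $M_i$, and let $\zeta_i$ be the degree of the monomial $M_i^{1/g_i}$. We consider two conditions.
\begin{itemize}
\item[(T)] The map $\bigoplus_i\ZZ/g_i\ZZ\to K/\ZZ\mu$ given by $\zeta_0,\dots,\zeta_r$ is injective.
\item[(F)] The degrees are non-zero in $K_\QQ$ and span a pointed cone, and any $N-1$ of them generate $K$.
\end{itemize}
The \emph{moving cone} is the intersection of the cones spanned by $N-1$ of the degrees.
\end{construction}

\begin{rema}\label{rem:T}
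Let $K_0$ be the group generated by the variables subject only to the relations $\deg M_0=\dots=\deg M_r$. It is the direct sum of a free group and the rank one group with generators $\zeta_i$ and relations $g_0\zeta_0=\dots=g_r\zeta_r$. Suppose that $\mu\in K$ has infinite order. Then (T) says that the latter group embeds into $K$, or equivalently that $K_0\to K$ has a torsion-free kernel. A basis of this kernel provides the lower rows of the matrix $P$ in \cite[Construction~2.2]{BH}. Note that (T) is automatic if the $g_i$ are pairwise coprime, and otherwise forces $K$ to have torsion.
\end{rema}

With this translation, the cited theory reads as follows.

\begin{thm}\label{thm:cox}
Consider a datum satisfying {\rm(T)} and {\rm(F)} and a class $A\in K$ in the interior of the moving cone. Let $X$ be the quotient of the set of $A$-semistable points of $\Spec R$ by $\Spec\KK[K]$.
\begin{enumerate}
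\item[(i)] The variety $X$ is normal, projective, rational and non-toric of dimension $N-r+1-\dim K_\QQ$, and it has a torus action of complexity one. Its Cox ring is the complete intersection $R$, its divisor class group is $K$, the class $A$ is ample, and $\kappa$ is the anticanonical class. Every non-toric rational normal projective variety with a torus action of complexity one arises in this way.
\item[(ii)] A class is Cartier at a point of $X$ if and only if it lies in the subgroup generated by the degrees of the variables that do not vanish there.
\item[(iii)] The invariant prime divisors of $X$ are the zero sets $V(t)$ of the variables and the zero sets of those linear combinations of $M_0,M_1$ that are not multiples of any $M_i$.
\end{enumerate}
\end{thm}

For a Fano variety one takes $A=\kappa$. Isomorphic Fano varieties of this kind are equivariantly isomorphic \cite[Proposition~3.4]{BH}, and the divisors $V(t)$, the leaves and the exponents are determined by the action. Thus a Fano variety determines its datum up to renumbering. Each datum accounts for one family, of dimension $r-2$.

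\begin{rema}\label{rem:elem}
Let $X$ as above be a $\QQ$-factorial threefold. Choose one variable $x_i$ from each leaf, and let $l_i$ be its exponent. If $\Gamma=V(x_0,\dots,x_r)\subseteq X$ is non-empty, we call it an \emph{elementary curve} and set
\[
\delta(\Gamma):=r-1-\frac1{l_0}-\dots-\frac1{l_r}.
\]
The curve $\Gamma\cong\PP_1$ is the closure of a one-dimensional orbit of the ambient toric variety. The cones of its two toric fixed points are simplicial. So exactly one further variable vanishes at each of these points, these two variables are distinct, and the remaining ones vanish nowhere on $\Gamma$.

The inequality $\delta(\Gamma)<0$ means that $(l_0,\dots,l_r)$ is a platonic tuple. By \cite[Theorem~3.13]{ABHW}, the threefold $X$ is log terminal if and only if this holds for all elementary curves. If $\delta(\Gamma)\ge0$, then log terminality fails along $\Gamma$. Indeed, at a general point of $\Gamma$, the threefold is \'etale locally a finite quotient, unramified in codimension one, of the product of a smooth curve and the Brieskorn surface singularity with exponents $l_i$. The $a$-invariant of the latter is a positive multiple of $\delta(\Gamma)$.
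\end{rema}

\section{The non log terminal locus}\label{sec:locus}

From now on, $X$ is a $\QQ$-factorial Gorenstein Fano threefold with a two-torus action that is not log terminal. In particular, $X$ is not toric. Its Picard number is denoted by $\rho$. Results quoted over $\mathbb C$ apply over $\KK$ by the Lefschetz principle.

\begin{lemma}\label{lem:rat}
The threefold $X$ is rational and Cohen--Macaulay.
\end{lemma}

\begin{proof}
Let $X\dashrightarrow B$ be the rational quotient by the torus, where $B$ is a smooth projective curve. If this map were a morphism, then $X$ would be toroidal, see \cite[Section~2]{LS}, and hence log terminal. Thus the normalized graph, with projections $p$ to $X$ and $\pi$ to $B$, contains a curve $C$ that is contracted by $p$ and dominates $B$.

Let $G$ be a divisor of degree zero on $B$. As $X$ is $\QQ$-factorial, we can form $p^*p_*\pi^*G-\pi^*G$. This divisor is exceptional and numerically trivial over $X$, so it vanishes by the negativity lemma. Hence a multiple of $\pi^*G$ is trivial on $C$, and $G$ is a torsion class. A non-zero abelian variety over $\KK$ has points of infinite order~\cite{FJ}. Thus $B\cong\PP_1$, and $X$ is rational.

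Now Theorem~\ref{thm:cox} applies. It presents $X$ as the quotient of an open subset of a complete intersection by a quasitorus, which acts with finite stabilizers by $\QQ$-factoriality. Such a quotient is Cohen--Macaulay.
\end{proof}

\begin{prop}\label{prop:line}
The non log terminal locus of $X$ is a single elementary curve $\Gamma$, and $-\cK_X\cdot\Gamma=1$.
\end{prop}

\begin{proof}
Let $f\colon Y\to X$ be a resolution, and write $f_*\omega_Y=\mathcal J\otimes\omega_X$ with the multiplier ideal $\mathcal J$. Let $Z$ be the subscheme defined by $\mathcal J$. Its reduction $\Gamma$ is the non log terminal locus. It has dimension at most one and contains an elementary curve.

Nadel vanishing \cite[Section~9.4]{La} gives $H^i(X,\mathcal J)=0$ for $i>0$. Hence $\Gamma$ is a connected curve and $H^2(X,\cO_X)=0$. By Serre duality, $H^1(X,\omega_X)=0$. By Grauert--Riemenschneider vanishing and the rationality of $Y$, we also have
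\[
H^2(X,\mathcal J\otimes\omega_X)=H^2(Y,\omega_Y)=0.
\]
It follows that $H^1(Z,\omega_X|_Z)=0$, and therefore $H^1(\Gamma,\omega_X|_\Gamma)=0$. Moreover, $\omega_X|_\Gamma$ has no sections, because its dual is ample and $\Gamma$ is reduced. Now Riemann--Roch yields $-\cK_X\cdot\Gamma=\chi(\cO_\Gamma)\le1$. Since $-\cK_X$ is ample and Cartier, $\Gamma$ is irreducible of degree one.
\end{proof}

\begin{setting}\label{setting}
Write $\Gamma=V(x_0,\dots,x_r)$ and $\delta:=\delta(\Gamma)\ge0$. We call the $x_i$ the \emph{leading} variables and denote their exponents by $l_i$. Let $u,v$ be the two further variables having a zero on $\Gamma$. Since $N=r+2+\rho$, there are $\rho-1$ variables without zeros on $\Gamma$.

For a non-leading variable $t$, put $\varepsilon_t:=0$ if $t$ is free, and $\varepsilon_t:=b/l_i$ if $t$ occurs in $M_i$ with exponent $b$. Then $\varepsilon_u<1$ and $\varepsilon_v<1$, because otherwise replacing a leading variable by $u$ or $v$ would produce a second elementary curve in the non log terminal locus. Eliminating the $x_i$ from the definition of $\kappa$ gives
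\begin{equation}\label{eq:key}
\kappa=\sum_{t\text{ not leading}}(1-\varepsilon_t)\,t-\delta\mu\qquad\text{in }K_\QQ.
\end{equation}
\end{setting}

We need the threefold case of \cite[Theorem~1.1]{AT}. Let $Y$ be a projective $\QQ$-factorial terminal threefold and $H$ an ample Cartier divisor on $Y$. Then every birational contraction of a $(\cK_Y+H)$-negative extremal ray is a weighted blow-up of a smooth point.

\begin{prop}\label{prop:rho}
Assume $\rho\ge2$. Then $\rho=2$, the divisors $V(u)$ and $V(v)$ are disjoint, and $X$ is covered by curves $C$ that meet $\Gamma$ and satisfy
\[
\kappa\cdot C=1,\qquad u\cdot C=v\cdot C=0.
\]
\end{prop}

\begin{proof}
Let $f\colon Y\to X$ be a relative minimal model of a resolution~\cite{KM}, and put $H:=-f^*\cK_X$. By the negativity lemma, $\cK_Y+H\sim-E$ with an effective, integral, exceptional divisor $E$. Since $X$ is canonical exactly outside $\Gamma$, the divisor $E$ is non-zero and lies over $\Gamma$. By Setting~\ref{setting}, some prime divisor of $X$ misses $\Gamma$. So we are in the following situation.
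\begin{itemize}
\item[$(*)$] The threefold $Y$ is projective, $\QQ$-factorial and terminal. The divisor $H$ is nef and Cartier, and $\cK_Y$ is non-negative on all $H$-trivial curves. We have $\cK_Y+H\sim-E$ with a non-zero effective Weil divisor $E$, which is disjoint from some prime divisor $D$.
\end{itemize}
In this situation, $E$ is non-positive on the $\cK_Y$-non-negative part of the cone of curves. By the cone theorem, $E$ is thus positive on some $\cK_Y$-negative extremal ray. Then $H$ is positive on this ray as well. Let $g\colon Y\to Y'$ be its contraction. No curve in $D$ is contracted by $g$, because $D\cap E=\emptyset$.

Suppose that $g$ is birational. Apply the quoted theorem to the sum of $H$ and the pullback of a sufficiently ample Cartier divisor on $Y'$. It shows that $g$ contracts a prime divisor $P$ to a smooth point. We have $P\cap D=\emptyset$, as otherwise $P\cap D$ would contain a curve. The divisor $H':=g_*H$ is Cartier, and $g^*H'=H+bP$ with $b>0$. So $H'$ is nef, and the $H'$-trivial curves avoid the point $g(P)$. Finally, $g_*E\ne0$, because $P$ is negative on the ray. Thus $(*)$ holds again on $Y'$.

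After finitely many such steps, $g$ is of fibre type. It is finite on $D$, so its base is a surface. A general fibre $C$ lies in the smooth locus and satisfies $H\cdot C+E\cdot C=2$. Both summands are positive integers and hence equal one. Moreover, $C$ avoids the images of the divisors contracted before. Its image in $X$, again denoted by $C$, is therefore a rational curve that meets $\Gamma$ and has $\kappa\cdot C=1$.

Curves of degree one cannot break. So these curves belong to a $\PP_1$-bundle over a complete base that maps onto $X$ and all of whose fibres meet $\Gamma$. We apply the usual argument for such families; compare \cite[Section~II.4]{Ko}. Any curve in $X$ is the image of a curve on a ruled surface whose fibres are members of the family and which has a multisection mapping into $\Gamma$. Hence it is numerically equivalent to $a\Gamma+bC$ with $a\ge0$. This shows that $\rho=2$ and that $C$ spans an extremal ray of $X$. Since the Cox ring is finitely generated, this ray has a contraction $\varphi$. Its image $\varphi(X)=\varphi(\Gamma)$ is a curve.

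The torus fixes the point $\Gamma\cap V(u)$. So a component of the fibre of $\varphi$ through this point is an invariant prime divisor that passes through the point and does not contain $\Gamma$. By Theorem~\ref{thm:cox}(iii), it is $V(u)$. Thus $u\cdot C=0$, and likewise $v\cdot C=0$. Both divisors are then numerically proportional to a fibre of $\varphi$, so they are disjoint.
\end{proof}

\section{Elaboration of Picard number one}\label{sec:one}

Here $K$ has rank one and $N=r+3$. We denote by $w\colon K\to\QQ$ a homomorphism that is positive on the variables. Let $L\subseteq K$ be the subgroup generated by the solitary variables, which we denote by $z_i$. Let $\ell$ be the least common multiple of their exponents $l_i$, and put
\[
\eta:=(r-1)\mu-\sum z_i .
\]
By (T), the only relations in $L$ are $l_iz_i=\mu$. So $L$ is one of the groups of Geigle and Lenzing~\cite{GL}. We have $L/\ZZ\mu=\bigoplus\ZZ/l_i\ZZ$, the class of $\eta$ in this quotient has order $\ell$, and $\ell$ annihilates the torsion of $L$.

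\begin{lemma}\label{lem:gor}
Consider a datum of rank one with $N=r+3$ that satisfies {\rm(T)} and has positive weights $w(t)$ and $w(\kappa)$. It defines a $\QQ$-factorial Gorenstein Fano threefold if and only if the following conditions hold.
\begin{enumerate}
\item[(G1)] We have $\kappa\in\ZZ t$ for every variable $t$ that is not solitary.
\item[(G2)] If exactly one leaf has several variables, then $\kappa\in L$. If no leaf has several variables, then $\kappa\in\ZZ\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check the criterion of Theorem~\ref{thm:cox}(ii) at the non-zero points of $\Spec R$. The coordinate axis of each non-solitary variable lies in $\Spec R$, which accounts for (G1). It remains to consider points where only solitary variables are non-zero. There are none if two leaves have several variables. If just one leaf does, then all $z_i$ are non-zero at such a point. If no leaf does, then any single $z_i$ may vanish, and the subgroups generated by all but one of the $z_i$ intersect in $\ZZ\mu$. This gives (G2).

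These conditions imply (F). Indeed, each variable $t$ vanishes at some non-zero point. So $\kappa$ lies in the subgroup generated by the other variables. The same holds for $\mu$, and hence for $t$, by the definition of $\kappa$.
\end{proof}

For our threefold $X$, write $\kappa=nu=n'v$, where we may assume $n\ge n'$. By~\eqref{eq:key},
\[
\frac{1-\varepsilon_u}{n}+\frac{1-\varepsilon_v}{n'}=1+\delta\,\frac{w(\mu)}{w(\kappa)}\ge1.
\]
This leaves the following alternative:
\begin{equation}\label{eq:alt}
v=\kappa,\qquad\text{or}\qquad n=n'=2,\ \delta=0\text{ and both $u,v$ are free.}
\end{equation}
We distinguish whether no leaf, one leaf or two leaves have several variables. The leading variables are determined by $\Gamma$. Hence the only renumberings to consider are permutations of the leaves and, if $n=n'$, the exchange of $u$ and $v$.

\begin{prop}\label{prop:zero}
The data in which no leaf has several variables are those of List~\ref{list:multi}{\rm(i)} and List~\ref{list:two}{\rm(i)}.
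\end{prop}

\begin{proof}
Here $u,v$ are free and $\kappa=u+v-\eta$. If $v=\kappa$, then $u=\eta$ and $K=L$. Positivity of $w(u)$ means $\delta>0$, and (G2) means $\ell\mid n$. This is List~\ref{list:multi}(i).

Otherwise $2u=2v=\kappa=k\mu$ with $k\ge1$, and $v=u+\eta$. Thus $2\eta=0$, so all $l_i$ equal two, and $\delta=0$ gives $r=3$. The element $\sigma:=u-kz_0$ satisfies $2\sigma=0$. If $\sigma\notin L$, then $K=L\oplus\ZZ/2\ZZ$. If $\sigma\in L$, then $u$ is congruent modulo $\mu$ to $\sum_{i\in I}z_i$ for a unique $I\subseteq\{0,1,2,3\}$, and $|I|\equiv k$ modulo two. The class $v$ corresponds to the complement of $I$. Up to renumbering, this leaves one choice for odd $k$ and two choices for even $k$. All of these data satisfy the conditions of Lemma~\ref{lem:gor}.
\end{proof}

\begin{prop}\label{prop:A}
The data in which exactly one leaf has several variables are those of Lists~\ref{list:multi}{\rm(ii)}, \ref{list:two}{\rm(ii)}, \ref{list:Aser} and~\ref{list:Aspor}.
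\end{prop}

\begin{proof}
Write $M_0=x^au^bv^c$, where $x$ is leading and $b,c\ge0$ are not both zero. The other monomials are $z_1^{l_1},\dots,z_r^{l_r}$ with $l_1\le\dots\le l_r$. By~\eqref{eq:alt}, we have $\kappa=v=nu$, and so $x+u=\eta$. Normalize $w$ by $w(\mu)=\ell$, so that $w(L)=\ZZ$, and put $h:=w(\eta)>0$. Then $\delta=h/\ell-1/a$.

The group $K/L$ is generated by $x$. Let $d$ be its order and put $\xi:=dx\in L$. Then
\begin{equation}\label{eq:K}
K=(L\oplus\ZZ x)/\ZZ(dx-\xi),\qquad L\cap\ZZ x=\ZZ\xi .
\end{equation}
For a group of this shape, (T) says that $\zeta_0$ has order $g_0=\gcd(a,b,c)$ modulo $L$. As $u\equiv-x$ and $v\equiv0$ modulo $L$, this reads as follows:
\begin{equation}\label{eq:T}
(a-b)/g_0\ \text{ has order $g_0$ in }\ZZ/d\ZZ.
\end{equation}

\emph{Case 1: some free variable has degree $\kappa$.} We may assume that it is $v$. Then $c=0$ and $a>b\ge1$, and
\[
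(a-b)x=\mu-b\eta,\qquad (a-b)u=a\eta-\mu .
\]
Thus the weights are positive if and only if $bh<\ell<ah$. We have $a-b=md$ with $m\xi=\mu-b\eta$, and \eqref{eq:T} means $\gcd(m,b)=1$. Reading $m\xi=\mu-b\eta$ modulo $\mu$ shows that $\gcd(m,l_i)$ divides $b$. Hence $m$ is prime to $\ell$, and it divides $\ell-bh$.

Conversely, let $m$ be a common divisor of $a-b$ and $\ell-bh$ that is prime to $\ell$. Then $m$ is prime to $b$ and acts bijectively on the torsion of $L$. So there is exactly one $\xi$ with $m\xi=\mu-b\eta$. Conditions (G1) and (G2) say $v\in L\cap\ZZ x\cap\ZZ u$. We obtain List~\ref{list:multi}(ii).

\emph{Case 2: no free variable has degree $\kappa$.} Then $c\ge1$ and $e:=b+nc\ge2$. From $\mu=ax+eu$ we get
\[
(a-e)x=\mu-e\eta,\qquad (a-e)u=a\eta-\mu .
\]
So $\delta\ge0$ is equivalent to $a\ge e$, and also to $eh\le\ell$. Moreover, $nu\in L$ means $d\mid n$, and $nu\in\ZZ x$ means $n\eta\in\ZZ\xi$. With $q:=w(\xi)$, the conditions other than (T) are therefore exactly
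\begin{equation}\label{eq:A}
eh\le\ell,\qquad d\mid n,\qquad 0<q<dh,\qquad \mu-e\eta\in\ZZ\xi,\qquad n\eta\in\ZZ\xi .
\end{equation}
A solution determines the datum by \eqref{eq:K} and
\[
a=e+d(\ell-eh)/q,\qquad u=\eta-x,\qquad v=nu .
\]

We have $0<h/\ell=r-1-\sum_{i\ge1}1/l_i\le1/e\le1/2$. Thus $(l_1,\dots,l_r)$ is one of
\[
(2,k)\text{ with }k\ge3,\quad (3,3),\quad(3,4),\quad(3,5),\quad(3,6),\quad(4,4),\quad(2,2,2).
\]
If $eh=\ell$, then $\mu=e\eta$, so $\ell\mid e$ and $h=1$. This excludes $(3,6)$ and $(4,4)$, and it excludes $(2,6)$ for $e=3$.

Next we show that (T) holds if and only if $g_0=1$. Suppose that \eqref{eq:T} holds with $g_0>1$. Then $g_0$ divides $d$, $n$ and $c$, so $e\ge4$ and $(l_1,l_2)$ is $(2,3)$ or $(2,4)$. Now $h=1$ and $e\le6$ force $g_0=d=n=c=2$ and $q=1$. As $\ell$ and $e$ are even, $(a-b)/2=\ell-e+2$ is even. This contradicts~\eqref{eq:T}.

It remains to solve the last two conditions of~\eqref{eq:A}. In the following table, the restrictions $d\mid n$, $n\le e$ and $q<dh$ are understood, and $\tau$ is an element of order two.
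\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|p{4.9cm}|p{5.4cm}}
\hline
$(l_i)$ & $e$ & Group & Solutions\\ \hline
$(2,k)$, $k$ odd & $2$ & $L=\ZZ$, $\eta=k-2$, $\mu-2\eta=4$ & $q\mid n$\\ \hline
$(2,2k)$ & $2$ & $L=\ZZ z_2\oplus\langle\tau\rangle$,\newline $\eta=(k-1)z_2+\tau$,\newline $\mu-2\eta=2z_2$ & $n=2$, $\xi\in\{z_2,\,z_2+\tau,\,2z_2\}$;\newline $n=1$, $\xi=z_2+\tau$, $k$ even\\ \hline
$(2,3)$ & $3,\dots,6$ & $L=\ZZ$, $\eta=1$, $\mu=6$ & $q\mid\gcd(6-e,n)$\\ \hline
$(2,4)$ & $3,4$ & $L=\ZZ\eta\oplus\langle\tau\rangle$, $\mu=4\eta$ & $\xi=\eta$;\newline $\xi=\eta+\tau$, $e=4$, $n$ even;\newline $\xi\in\{2\eta,\,2\eta+\tau\}$, $e=n=d=4$\\ \hline
$(2,5)$ & $3$ & $L=\ZZ$, $\eta=3$, $\mu=10$ & $q=1$\\ \hline
$(3,3)$ & $2,3$ & $L=\ZZ\eta\oplus\ZZ/3\ZZ$, $\mu=3\eta$ & $\xi=\eta$;\newline $\xi\in\{z_1,z_2\}$, $e=n=d=3$\\ \hline
$(3,4)$ & $2$ & $L=\ZZ$, $\eta=5$, $\mu=12$ & $q\mid n$\\ \hline
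$(3,5)$ & $2$ & $L=\ZZ$, $\eta=7$, $\mu=15$ & $q=1$\\ \hline
$(2,2,2)$ & $2$ & $L=\ZZ\eta\oplus(\ZZ/2\ZZ)^2$, $\mu=2\eta$ & $\xi\in\{\eta,z_1,z_2,z_3\}$, $n=d=2$\\ \hline
\end{tabular}
\end{center}
For each solution we take all decompositions $e=b+nc$ with $c\ge1$ and $\gcd(a,b,c)=1$. For $n=1$ we also have $b\ge1$ and may assume $b\ge c$. In the lines $(3,3)$ and $(2,2,2)$, the choices $\xi=z_i$ differ only by renumbering.

The first two lines give the $5+7$ series of List~\ref{list:Aser}. The next six lines give $25$, $11$, $5$, $4$, $5$ and $3$ varieties, which form List~\ref{list:Aspor}. The last line gives List~\ref{list:two}(ii).
\end{proof}

\begin{prop}\label{prop:B}
The data in which two leaves have several variables are those of Lists~\ref{list:multi}{\rm(iii)}, \ref{list:two}{\rm(iii)}, \ref{list:Bser} and~\ref{list:Bspor}.
\end{prop}

\begin{proof}
Write $M_0=x^au^b$ and $M_1=y^{a'}v^c$, where $x,y$ are leading. Again $\kappa=v=nu$. Put $e:=nc$ and $\theta:=\sum_{i\ge2}(1-1/l_i)\ge1/2$. Then
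\[
\mu=ax+bu=a'y+eu,\qquad \delta=\theta-\frac1a-\frac1{a'} .
\]
With $m:=\min(b,e)$, the equality $\kappa=v$ gives
\[
\theta w(\mu)-w(u)=w(x)+w(y)\le\Bigl(\frac1a+\frac1{a'}\Bigr)w(\mu-mu)\le\theta\,w(\mu-mu).
\]
Hence $\theta m\le1$, and equality forces $b=e$ and $\delta=0$. This leaves three cases.

\emph{Case 1: $\theta=1$ and $b=e=1$.} The monomials are $x^2u$, $y^2v$, $z_2^2$, $z_3^2$, and $u=v=\kappa$. We get $2x=2y$ and $z_2+z_3=\mu+x-y$. Thus $\tau:=y-x=z_3-z_2$ satisfies $2\tau=0$, and (T) means $\tau\ne0$. Then (G1) means $\kappa=2kx$ with $k\ge1$. The element $\sigma:=z_2-(k+1)x$ satisfies $2\sigma=0$, and $K$ is generated by $x,\tau,\sigma$. The choices $\sigma=0$ and $\sigma=\tau$ differ by the exchange of $z_2$ and $z_3$. We obtain List~\ref{list:two}(iii).

\emph{Case 2: $\theta=1/2$ and $b=e=2$.} The relation is $x^au^2+y^{a'}v^c+z^2$, where $(a,a')$ is $(6,3)$, $(3,6)$ or $(4,4)$. Homogeneity and $\kappa=v$ amount to
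\[
z=x+y+u,\qquad (a-2)x=2y,\qquad (a'-2)y=2x .
\]
Condition (T) requires the $\zeta_i$ with $g_i=2$ to be pairwise distinct.

For $(6,3)$, we have $y=2x$ and $\zeta_0=3x+u=z$, which is excluded. For $(3,6)$, we have $x=2y$, and $c=2$ would give $\zeta_1=3y+u=z$. So $n=2$ and $\kappa=2ky$, and $u-ky$ has order one or two. For $(4,4)$, the element $\tau:=y-x=z-\zeta_0$ must have order two, and $c=2$ would give $\zeta_0=\zeta_1$. So $n=2$ and $\kappa=2kx$, and $u-kx$ is zero, $\tau$ or a further element of order two. These are the five series in the first two lines of List~\ref{list:Bser}.

\emph{Case 3: $\theta m<1$.} Then $m=1$ and $r=2$. If $e=1$, then $n=1$, and we may exchange the two leaves. So we can assume $b=1$, and the relation is
\[
x^au+y^{a'}v^c+z^l .
\]
The equalities $\kappa=v$ and $\deg M_0=\deg M_2$ amount to
\begin{equation}\label{eq:B0}
z=(a-1)x-y,\qquad u=(al-a-l)x-ly .
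\end{equation}
So $x$ and $y$ generate $K$. Normalize $w$ by $w(K)=\ZZ$. Then $p:=w(x)$ and $q:=w(y)$ are coprime, and with $\tau:=qx-py$ we have $K=(\ZZ x\oplus\ZZ y)/\ZZ d\tau$ for some $d\ge1$. All weights are positive if and only if
\[
W:=w(u)=(al-a-l)p-lq>0 .
\]

Put $\lambda:=el-e-l$. By~\eqref{eq:B0}, the equality $\deg M_0=\deg M_1$ reads
\[
(a'-\lambda-e)\,y=(e-(a-1)\lambda)\,x .
\]
It holds if and only if there is an integer $j$, divisible by $d$, such that
\begin{equation}\label{eq:B1}
a'=\lambda+e+jp,\qquad (a-1)\lambda+jq=e .
\end{equation}
From \eqref{eq:key} and \eqref{eq:B1} we get
\[
aa'\delta\,w(\mu)=\bigl((a-1)a'-ae\bigr)W=j\,w(z)\,W .
\]
Thus $\delta\ge0$ means $j\ge0$.

Condition (G1) requires $pq\mid nW$. This implies $pq\mid nl$. Indeed, $p\mid nl$ follows from the formula for $W$. The equality $ap=a'q+(e-1)W$ gives $q\mid na$, and then the formula for $W$ gives $q\mid nl$. Furthermore,
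\[
nu-\frac{nW}{p}x=\frac{nl}{p}\tau,\qquad \frac{nW}{p}x-\frac{nW}{q}y=\frac{nW}{pq}\tau .
\]
So the conditions other than (T) are exactly \eqref{eq:B1} and
\begin{equation}\label{eq:B2}
j\ge0,\qquad W>0,\qquad pq\mid\gcd(nW,nl),\qquad d\mid d_0:=\gcd\Bigl(j,\frac{nl}{p},\frac{nW}{pq}\Bigr).
\end{equation}
By Remark~\ref{rem:T}, condition (T) is automatic if $\gcd(a',c,l)=1$, and otherwise it requires $d>1$. We solve these conditions according to the sign of $\lambda=(e-1)(l-1)-1$.

\emph{Case 3a: $\lambda<0$.} Then $e=1$, $a=jq$, $a'=jp$ and $l=kpq$ with $k\ge1$. We find $w(z)=jpq-p-q$ and $W=pq(kw(z)-j)$. Hence $d_0=\gcd(j,kq,k(p+q))=\gcd(j,k)$. Exchanging the leaves if necessary, we have $p\le q$. This is List~\ref{list:multi}(iii).

\emph{Case 3b: $\lambda=0$.} Then $e=l=2$, $jq=2$, $a'=2+jp$ and $W=(a-2)p-2q$. For $n=2$, the pair $(p,q)$ is $(1,1)$, $(2,1)$, $(4,1)$ or $(1,2)$, with $d_0=2,2,1,1$ respectively. The only condition on $a$ is $W>0$.

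For $n=1$, we have $c=2$, and $(p,q)$ is $(1,1)$, $(2,1)$ or $(1,2)$. If $q=1$, then $a'$ is even and $z-\zeta_1=\tau$. So (T) means $d=2$, which is possible exactly for $p=1$ and even $a$. For $(1,2)$, we have $d=1$, and $pq\mid W$ says that $a$ is even. We obtain the remaining eight series of List~\ref{list:Bser}.

\emph{Case 3c: $\lambda>0$.} We have $al-a-l>0$ and $(a-1)\lambda\le e$. For $l=2$ this gives $a\ge3$, $e\ge3$ and $(a-1)(e-2)\le e$. For $l\ge3$ it gives $a\ge2$, $e\ge2$ and $(l-2)e\le l$. Only seven triples $(l,e,a)$ remain. For each of them, \eqref{eq:B1} determines $jq$, and the conditions $n\mid e$, $pq\mid nl$ and $W>0$ leave the following possibilities.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|l}
\hline
$(l,e,a)$ & $jq$ & $a'$ & $W$ & $(n,p,q;d_0)$\\ \hline
$(2,3,3)$&$1$&$p+4$&$p-2$&$(3,3,1;1)$, $(3,6,1;1)$\\
$(3,2,2)$&$1$&$p+3$&$p-3$&$(2,6,1;1)$\\
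$(2,3,4)$&$0$&$4$&$2p-2q$&$(1,2,1;1)$, $(3,2,1;3)$, $(3,3,1;2)$, $(3,6,1;1)$, $(3,3,2;1)$\\
$(2,4,3)$&$0$&$6$&$p-2q$&$(2,4,1;1)^\dagger$, $(4,4,1;2)$, $(4,8,1;1)$\\
$(3,2,3)$&$0$&$3$&$3p-3q$&$(1,3,1;1)$, $(2,2,1;3)$, $(2,3,1;2)$, $(2,6,1;1)$, $(2,3,2;1)$\\
$(3,3,2)$&$0$&$6$&$p-3q$&$(3,9,1;1)$\\
$(4,2,2)$&$0$&$4$&$2p-4q$&$(1,4,1;1)^\dagger$, $(2,4,1;2)$, $(2,8,1;1)$\\ \hline
\end{tabular}
\end{center}
The two entries marked with $\dagger$ have $\gcd(a',c,l)=2$ and $d_0=1$, so they violate (T). All others satisfy $pq\mid nW$ and $\gcd(a',c,l)=1$. Running through the divisors $d$ of $d_0$, we obtain the $24$ varieties of List~\ref{list:Bspor}.
\end{proof}

\section{Elaboration of Picard number two}\label{sec:two}

\begin{construction}\label{constr:rho2}
Let $(l_0,\dots,l_r)$ be one of $(6,3,2)$, $(4,4,2)$, $(3,3,3)$ and $(2,2,2,2)$. We define data on the variables $x_0,\dots,x_r,u,v$, with $K_0$ as in Remark~\ref{rem:T}.
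\begin{enumerate}
\item[(a)] Start with $M_0=x_0^{l_0}v$ and $M_i=x_i^{l_i}$ for $i\ge1$. Either leave $u$ free, or multiply one $M_j$ by $u^b$, where $0\le j\le r$ and $0<b<l_j$. Put $K:=K_0/\ZZ\gamma$ with $\gamma:=u+\sum x_i-(r-1)\mu$.
\item[(b)] Take $M_i=x_i^2$ for $i=0,\dots,3$, and leave $u,v$ free. Put $K:=K_0/\ZZ\gamma$ with $\gamma:=v-u+\sum x_i-2\mu$.
\end{enumerate}
Up to renumbering, the four tuples give $9$, $8$, $5$ and $3$ data of type (a). So there are $22$ data with one relation and, including (b), four data with two relations.

The anticanonical class $F:=u+v+\sum x_i-(r-1)\mu$ satisfies
\[
F=nu=n'v .
\]
In case (b), this holds with $n=n'=2$. In case (a), it holds with $n'=1$ and $n=l_0(1-\varepsilon_u)$, because $l_0\gamma=nu-v$ in $K_0$. Condition (T) holds because $\gamma$ has infinite order, and (F) follows from these relations.

In $K_\QQ$ we have $l_ix_i=\mu-e_iu$ with $e_i\ge0$. The moving cone is spanned by $F$ and $\mu-eu$, where $e$ is the second entry of the $e_i$ arranged in decreasing order. Theorem~\ref{thm:cox} yields a projective $\KK^*$-surface $S$ with $-\cK_S=F$. As for any projective surface with finitely generated Cox ring, $S$ is $\QQ$-factorial and its ample cone is the interior of the moving cone \cite[Section~4.3.3]{ADHL}. The pencil spanned by $u^n$ and $v^{n'}$ is its elliptic fibration.

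Given an ample Cartier class $A$ on $S$, add a free variable $s$ of degree $A-F$. The new datum has $\kappa=A$ and again satisfies (T) and (F). It defines a Fano threefold $X(S,A)$. Sorting by powers of $s$, we see that its anticanonical ring is $\bigoplus_{i,j\ge0}H^0(S,iA+jF)$.
\end{construction}

\begin{prop}\label{prop:rho2}
The $\QQ$-factorial Gorenstein Fano threefolds of Picard number two with a two-torus action that are not log terminal are exactly the threefolds $X(S,A)$.
\end{prop}

\begin{proof}
Consider first $X(S,A)$. At the points with $s=0$, it is $\QQ$-factorial and Gorenstein by Theorem~\ref{thm:cox}(ii), because $S$ is $\QQ$-factorial and $A$ is Cartier.

No semistable point has $u=v=0$. Indeed, suppose that $x_i\ne0$ at a point with $u=v=0$. If $u,v$ lie in two different leaves, then all monomials vanish, so $x_i$ belongs to one of these two leaves. Otherwise $e=0$. In both cases $e_i\ge e$. Thus the degrees of all non-zero coordinates, including $s$, lie strictly on the side of the line $\QQ A$ opposite to $F$, and the point is unstable.

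Now $\kappa=s+nu=s+n'v$ shows that $X(S,A)$ is also $\QQ$-factorial and Gorenstein where $s\ne0$. Finally, $V(x_0,\dots,x_r)$ is an elementary curve with $\delta=0$, so $X(S,A)$ is not log terminal.

Conversely, let $X$ be as in Setting~\ref{setting} with $\rho=2$, and let $s$ be the variable without zeros on $\Gamma$. The Gorenstein property at the two fixed points of $\Gamma$ gives
\[
\kappa=\beta s+nu=\beta's+n'v
\]
with integer coefficients. Intersecting with $\Gamma$ yields $u\cdot\Gamma=1/n$ and $v\cdot\Gamma=1/n'$. We may assume $n\ge n'\ge1$. Intersecting with a general curve $C$ from Proposition~\ref{prop:rho} yields $\beta=\beta'\ge1$ and $s\cdot C=1/\beta$. Moreover, $\mu\cdot C>0$, because $C$ meets $\Gamma\subseteq V(M_0)$. Thus \eqref{eq:key} gives
\[
1=\frac{1-\varepsilon_s}{\beta}-\delta\,\mu\cdot C ,
\]
which forces $\beta=1$, $\varepsilon_s=0$ and $\delta=0$. In particular, $s$ is free, and $F:=\kappa-s$ equals $nu=n'v$. A leading exponent $l_i=1$ is impossible, since $\varepsilon_u,\varepsilon_v<1$ would make $M_i$ a single variable. So the $l_i$ form one of the four tuples of Construction~\ref{constr:rho2}. Let $\ell$ be their maximum, which is also their least common multiple. Intersecting \eqref{eq:key} with $\Gamma$ gives
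\[
\frac{1-\varepsilon_u}{n}+\frac{1-\varepsilon_v}{n'}=1 .
\]

By (F), the group $K$ is generated by $x_0,\dots,x_r,u,v$. Form $K_0$ with these variables only. Then $u,v,\mu$ is a basis of $K_0\otimes\QQ$. By (T), the kernel of $K_0\to K$ is infinite cyclic, say with generator $\gamma_0$.

Suppose $n'\ge2$. Then $n=n'=2$, and $u,v$ are free. We get $v-u=(r-1)\mu-\sum x_i$ in $K$, and twice this element vanishes. So (T) gives $l_i=2$ for all $i$. The element $\gamma$ of type (b) lies in the kernel and is primitive. Hence it generates the kernel, and we have the datum (b).

Suppose $n'=1$. Then $n\varepsilon_v=1-\varepsilon_u>0$. So $v$ lies in a leaf, say in leaf $0$ with exponent $c$. The kernel contains the elements
\[
\gamma=u+\sum x_i-(r-1)\mu=k\gamma_0,\qquad nu-v=k'\gamma_0 .
\]
In $K_0\otimes\QQ$ we have $\gamma=(1-\varepsilon_u)u-\varepsilon_vv=\varepsilon_v(nu-v)$. Thus $k/k'=c/l_0$. The group $K_0/\langle u,v,\mu\rangle=\bigoplus\ZZ/l_i\ZZ$ has exponent $\ell$. In this group, $\gamma$ has order $\ell$ and $nu-v$ vanishes. Consequently $k$ is prime to $\ell$, and $\ell$ divides $k'$. This implies that $l_0=\ell$ and that $c$ is prime to $\ell$, so $c\in\{1,\ell-1\}$.

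If $c=\ell-1>1$, then $n=1$ and $\varepsilon_u=1/\ell$, and we exchange $u$ and $v$. So we can assume $c=1$. Then the $v$-coordinate of $\gamma$ is $-1/\ell$, while that of any element of $K_0$ lies in $\frac1\ell\ZZ$. Hence $\gamma$ generates the kernel, and we have a datum of type (a).

It remains to show that $A:=\kappa$ is ample and Cartier on the resulting surface $S$. For at least two indices $i$, there is a point of $\Spec R$ with $u=v=0$ and $x_is\ne0$. If $u,v$ lie in two different leaves, take these two leaves; otherwise take two leaves containing neither $u$ nor $v$. These points are unstable, because $V(u)\cap V(v)=\emptyset$. Thus $\kappa\notin\cone(x_i,s)$. Since $\kappa=s+F$ and $x_i\cdot C=\mu\cdot C/l_i>0$, it follows that $\kappa$ lies in the interior of $\cone(F,x_i)$ for both indices. So $\kappa$ is ample on $S$. It is Cartier on $S$ by Theorem~\ref{thm:cox}(ii), applied to the points of $X$ with $s=0$.
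\end{proof}

\begin{proof}[Proof of Classification~\ref{main}]
The geometric statements are Lemma~\ref{lem:rat} and Propositions~\ref{prop:line} and~\ref{prop:rho}. Propositions~\ref{prop:zero}, \ref{prop:A}, \ref{prop:B} and~\ref{prop:rho2} determine the possible data up to renumbering and show that all of them occur. Since a Fano variety determines its datum, different families have no member in common.
\end{proof}

\section{Classification lists}\label{sec:lists}

We list the data of Picard number one, beginning with the series with several parameters.

\begin{classlist}\label{list:multi}
In (i) and (ii), all $l_i\ge2$, and their order is irrelevant. The group $L$ is generated by the $z_i$ subject to $l_iz_i=\mu$, we write $\ell$ for the least common multiple of the $l_i$, and $\eta=(r-1)\mu-\sum z_i$. In these two series, $X$ is a projective cone over the surface $V(v)$, which has trivial canonical class.
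\begin{enumerate}
\item[(i)] The monomials are $z_0^{l_0},\dots,z_r^{l_r}$ with $\sum1/l_i<r-1$, and $u,v$ are free. The grading is
\[
K=L,\qquad u=\eta,\qquad v=n\eta,
\]
where $n$ is a positive multiple of $\ell$.
\item[(ii)] The monomials are $x^au^b,z_1^{l_1},\dots,z_r^{l_r}$, and $v$ is free. With $h=\ell(r-1-\sum1/l_i)$, we require $0<bh<\ell<ah$. Choose a positive common divisor $m$ of $a-b$ and $\ell-bh$ that is prime to $\ell$, and let $\xi\in L$ be the unique solution of $m\xi=\mu-b\eta$. The grading is
\[
K=(L\oplus\ZZ x)\big/\ZZ\bigl(\tfrac{a-b}{m}x-\xi\bigr),\qquad u=\eta-x,
\]
and $v$ is any element of positive weight in the infinite cyclic group $L\cap\ZZ x\cap\ZZ u$.
\item[(iii)] The relation is $x^{jq}u+y^{jp}v+z^{kpq}$. Here $j,k,p,q$ are positive integers, $p\le q$ are coprime, and $k(jpq-p-q)>j$. For a positive divisor $d$ of $\gcd(j,k)$, the grading is
\[
K=(\ZZ x\oplus\ZZ y)/\ZZ d(qx-py),\qquad z=(jq-1)x-y,\qquad u=v=kpq\,z-jq\,x .
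\]
\end{enumerate}
\end{classlist}

In the remaining lists, we write $K=\ZZ\oplus K^{\rm tors}$ and give the two components of the degrees separately. In the tables, the column ``torsion'' contains alternatives separated by semicolons, and each alternative counts as one variety or series. The entry $0$ means $K=\ZZ$. An entry such as $(01010)_2$ lists the components of the degrees in $K^{\rm tors}=\ZZ/2\ZZ$. The entry ``both'' means $K^{\rm tors}=(\ZZ/2\ZZ)^2$, with the two preceding rows taken together. We also record the number
\[
\Delta:=\frac{w(\kappa)^3\,w(\mu)^{r-1}}{\prod_t w(t)}=|K^{\rm tors}|\cdot(-\cK_X)^3,
\]
where $w$ is the $\ZZ$-component.

\begin{classlist}\label{list:two}
Five series and two sporadic families with two relations. Every family here is one-dimensional. The $\tau_i$ are independent elements of order two, and $K^{\rm tors}$ is generated by those that occur.
\begin{enumerate}
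\item[(i)] Monomials $z_0^2,z_1^2,z_2^2,z_3^2$. The variables $(u,v,z_0,\dots,z_3)$ have weights $(k,k,1,1,1,1)$ with $k\ge1$, and $\Delta=32k$. The torsion components are
\[
(\sigma,\ \sigma+\tau_1+\tau_2+\tau_3,\ 0,\ \tau_1,\ \tau_2,\ \tau_3).
\]
The three series are $\sigma=0$, $\sigma=\tau_4$, and $\sigma=\tau_1$ with $k$ even.
\item[(ii)] Monomials $x^2v,z_1^2,z_2^2,z_3^2$. The variables $(x,u,v,z_1,z_2,z_3)$ have weights $(1,1,2,2,2,2)$, and $\Delta=8$. The torsion components of the two families are
\[
(0,0,0,\tau_1,\tau_2,\tau_1+\tau_2)\qquad\text{and}\qquad(0,\tau_1,0,0,\tau_1+\tau_2,\tau_2).
\]
\item[(iii)] Monomials $x^2u,y^2v,z_2^2,z_3^2$. The variables $(x,u,y,v,z_2,z_3)$ have weights $(1,2k,1,2k,k+1,k+1)$ with $k\ge1$, and $\Delta=8k$. The torsion components are $(0,0,\tau_1,0,\sigma,\sigma+\tau_1)$. The two series are $\sigma=0$ and $\sigma=\tau_2$.
\end{enumerate}
\end{classlist}

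\begin{classlist}\label{list:Aser}
Twelve series with variables $(x,u,v,z_1,z_2)$. The variable $u$ is free if it does not occur in the relation.
{\footnotesize\renewcommand{\arraystretch}{1.3}
\begin{longtable}{l|l|l|l|l}
\hline
relation & weights & range & torsion & $\Delta$\\ \hline\endhead
$x^6uv+z_1^2+z_2^k$&$(1,k-3,k-3,k,2)$&$k\ge5$ odd&$0$&$k-3$\\
$x^6v+z_1^2+z_2^k$&$(1,k-3,2k-6,k,2)$&$k\ge5$ odd&$0$; $(01010)_2$&$4k-12$\\
$x^{10}v+z_1^2+z_2^k$&$(1,2k-5,4k-10,2k,4)$&$k\ge3$ odd&$0$&$4k-10$\\
$x^4v+z_1^2+z_2^k$&$(2,k-4,2k-8,k,2)$&$k\ge5$ odd&$0$&$2k-8$\\ \hline
$x^4uv+z_1^2+z_2^{2k}$&$(1,k-2,k-2,k,1)$&$k\ge4$ even&$(10010)_2$&$2k-4$\\
$x^4v+z_1^2+z_2^{2k}$&$(1,k-2,2k-4,k,1)$&$k\ge3$&$(01010)_2$; $(10010)_2$; both&$8k-16$\\
$x^3v+z_1^2+z_2^{2k}$&$(2,k-3,2k-6,k,1)$&$k\ge4$&$(01010)_2$&$4k-12$\\
$x^6v+z_1^2+z_2^{2k}$&$(1,2k-3,4k-6,2k,2)$&$k\ge2$&$(01010)_2$; $(0,k,0,k+1,1)_2$&$8k-12$\\ \hline
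\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:Aspor}
The $53$ sporadic varieties with variables $(x,u,v,z_1,z_2)$ and relation $x^au^bv^c+z_1^{l_1}+z_2^{l_2}$. In each line, every triple $(a,b,c)$ is combined with every torsion alternative.
{\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{longtable}{c|p{5.3cm}|l|p{3.3cm}|c}
\hline
$(l_1,l_2)$ & $(a,b,c)$ & weights & torsion & $\Delta$\\ \hline\endhead
$(2,3)$&$(9,1,1)$, $(8,2,1)$, $(7,3,1)$,\newline $(6,4,1)$, $(7,1,2)$&$(1,1,2,6,4)$&$0$&$2$\\
&$(12,0,1)$, $(10,1,1)$,\newline $(8,2,1)$, $(6,3,1)$&$(1,2,6,9,6)$&$0$&$6$\\
&$(7,1,1)$&$(1,1,4,6,4)$&$0$&$8$\\
&$(8,0,1)$, $(6,2,1)$&$(1,1,4,6,4)$&$0$; $(01010)_2$&$8$\\
&$(12,0,1)$, $(9,1,1)$, $(6,2,1)$&$(1,3,12,12,8)$&$0$&$12$\\
&$(10,0,1)$, $(6,1,1)$&$(1,4,20,15,10)$&$0$&$20$\\
&$(6,0,1)$&$(1,1,6,6,4)$&$0$; $(01002)_3$&$18$\\
&$(6,0,1)$&$(1,2,12,9,6)$&$0$; $(01010)_2$&$24$\\
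&$(6,0,1)$&$(1,5,30,18,12)$&$0$&$30$\\
&$(6,0,1)$&$(2,1,6,9,6)$&$0$&$6$\\ \hline
$(2,4)$&$(5,1,1)$&$(1,1,2,4,2)$&$(00011)_2$&$4$\\
&$(4,2,1)$&$(1,1,2,4,2)$&$(00011)_2$; $(01010)_2$&$4$\\
&$(6,0,1)$, $(4,1,1)$&$(1,2,6,6,3)$&$(00011)_2$&$12$\\
&$(4,0,1)$&$(1,3,12,8,4)$&$(00011)_2$; $(01010)_2$&$24$\\
&$(4,0,1)$&$(1,1,4,4,2)$&$(00011)_2$; $(01010)_2$;\newline both; $(01003)_4$&$16$\\ \hline
$(2,5)$&$(4,2,1)$&$(1,2,2,5,2)$&$0$&$2$\\
&$(4,1,1)$&$(1,2,4,5,2)$&$0$&$8$\\
&$(5,1,1)$&$(1,5,10,10,4)$&$0$&$10$\\
&$(4,0,1)$&$(1,2,6,5,2)$&$0$&$18$\\
&$(6,0,1)$&$(1,8,24,15,6)$&$0$&$24$\\ \hline
$(3,3)$&$(4,0,1)$, $(3,1,1)$&$(1,1,2,2,2)$&$(00012)_3$&$6$\\
&$(3,0,1)$&$(1,2,6,3,3)$&$(00012)_3$; $(01020)_3$&$18$\\ \hline
$(3,4)$&$(4,1,1)$&$(1,4,4,4,3)$&$0$&$4$\\
&$(4,0,1)$&$(1,4,8,4,3)$&$0$; $(01001)_2$&$16$\\
&$(6,0,1)$&$(1,9,18,8,6)$&$0$&$18$\\
&$(3,0,1)$&$(2,3,6,4,3)$&$0$&$6$\\ \hline
$(3,5)$&$(3,1,1)$&$(1,6,6,5,3)$&$0$&$6$\\
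&$(3,0,1)$&$(1,6,12,5,3)$&$0$&$24$\\
&$(4,0,1)$&$(1,13,26,10,6)$&$0$&$26$\\ \hline
\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:Bser}
Thirteen series with variables $(x,u,y,v,z)$.
{\footnotesize\renewcommand{\arraystretch}{1.3}
\begin{longtable}{l|l|l|l|l}
\hline
relation & weights & range & torsion & $\Delta$\\ \hline\endhead
$x^3u^2+y^6v+z^2$&$(2,k,1,2k,k+3)$&$k\ge1$&$0$; $(01001)_2$&$4k$\\
$x^4u^2+y^4v+z^2$&$(1,k,1,2k,k+2)$&$k\ge1$&$(00101)_2$; $(01100)_2$; both&$8k$\\ \hline
$x^ku+y^4v+z^2$&$(1,k-4,1,2k-8,k-2)$&$k\ge5$&$0$; $(00101)_2$&$8k-32$\\
$x^ku+y^6v+z^2$&$(2,2k-6,1,4k-12,2k-3)$&$k\ge4$&$0$; $(1,k,0,0,k+1)_2$&$8k-24$\\
$x^ku+y^{10}v+z^2$&$(4,4k-10,1,8k-20,4k-5)$&$k\ge3$&$0$&$8k-20$\\
$x^ku+y^3v+z^2$&$(1,k-6,2,2k-12,k-3)$&$k\ge7$&$0$&$4k-24$\\
$x^ku+y^4v^2+z^2$&$(1,k-4,1,k-4,k-2)$&$k\ge6$ even&$(00101)_2$&$2k-8$\\
$x^ku+y^3v^2+z^2$&$(1,k-6,2,k-6,k-3)$&$k\ge8$ even&$0$&$k-6$\\ \hline
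\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:Bspor}
The $24$ sporadic varieties with variables $(x,u,y,v,z)$.
{\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{longtable}{l|l|l|c}
\hline
relation & weights & torsion & $\Delta$\\ \hline\endhead
$x^3u+y^7v+z^2$&$(3,1,1,3,5)$&$0$&$6$\\
$x^3u+y^{10}v+z^2$&$(6,4,1,12,11)$&$0$&$12$\\
$x^2u+y^9v+z^3$&$(6,3,1,6,5)$&$0$&$6$\\
$x^4u+y^4v^3+z^2$&$(2,2,1,2,5)$&$0$&$2$\\
$x^3u+y^3v^2+z^3$&$(3,6,1,6,5)$&$0$&$6$\\
$x^2u+y^6v+z^3$&$(9,6,1,18,8)$&$0$&$18$\\ \hline
$x^4u+y^4v+z^2$&$(2,2,1,6,5)$&$0$; $(12000)_3$&$18$\\
&$(3,4,1,12,8)$&$0$; $(10001)_2$&$24$\\
&$(6,10,1,30,17)$&$0$&$30$\\
&$(3,2,2,6,7)$&$0$&$6$\\ \hline
$x^3u+y^6v+z^2$&$(4,2,1,8,7)$&$0$; $(11000)_2$&$16$\\
&$(8,6,1,24,15)$&$0$&$24$\\ \hline
$x^3u+y^3v+z^3$&$(2,3,1,6,3)$&$0$; $(10002)_3$&$18$\\
&$(3,6,1,12,5)$&$0$; $(11000)_2$&$24$\\
&$(6,15,1,30,11)$&$0$&$30$\\
&$(3,3,2,6,4)$&$0$&$6$\\ \hline
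$x^2u+y^4v+z^4$&$(4,4,1,8,3)$&$0$; $(10001)_2$&$16$\\
&$(8,12,1,24,7)$&$0$&$24$\\ \hline
\end{longtable}}
\end{classlist}

\begin{thebibliography}{99}

\bibitem{AT} M.~Andreatta, L.~Tasin, Fano--Mori contractions of high length on projective varieties with terminal singularities, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014), 185--196, arXiv:1212.5075.

\bibitem{ABHW} I.~Arzhantsev, L.~Braun, J.~Hausen, M.~Wrobel, Log terminal singularities, platonic tuples and iteration of Cox rings, \emph{Eur. J. Math.} \textbf{4} (2018), 242--312, arXiv:1703.03627.

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem{BH} A.~B\"auerle, J.~Hausen, On Gorenstein Fano threefolds with an action of a two-dimensional torus, \emph{SIGMA} \textbf{18} (2022), 088, arXiv:2108.03029.

\bibitem{BHHN} B.~Bechtold, J.~Hausen, E.~Huggenberger, M.~Nicolussi, On terminal Fano 3-folds with 2-torus action, \emph{Int. Math. Res. Not.} (2016), 1563--1602, arXiv:1412.8153.

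\bibitem{FJ} G.~Frey, M.~Jarden, Approximation theory and the rank of abelian varieties over large algebraic fields, \emph{Proc. London Math. Soc.} \textbf{28} (1974), 112--128.

\bibitem{GL} W.~Geigle, H.~Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, in \emph{Lecture Notes in Math.} \textbf{1273}, Springer, 1987, 265--297.

\bibitem{Gh} M.~Ghirlanda, Gorenstein Fano threefolds of Picard number one with a $\KK^*$-action and maximal orbit quotient $\PP_2$, arXiv:2412.05966.

\bibitem{HH} J.~Hausen, E.~Herppich, Factorially graded rings of complexity one, in \emph{Torsors, \'etale homotopy and applications to rational points}, Cambridge University Press, 2013, 414--428.

\bibitem{HS} J.~Hausen, H.~S\"u\ss, The Cox ring of an algebraic variety with torus action, \emph{Adv. Math.} \textbf{225} (2010), 977--1012.

\bibitem{IRW} P.~Iber, E.~Reinert, M.~Wrobel, On a combinatorial description of the Gorenstein index for varieties with torus action, arXiv:2409.03649.

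\bibitem{IMT} N.~Ilten, M.~Mishna, C.~Trainor, Classifying Fano complexity-one $T$-varieties via divisorial polytopes, \emph{Manuscripta Math.} \textbf{158} (2019), 463--486, arXiv:1710.04146.

\bibitem{Is1} S.~Ishii, Quasi-Gorenstein Fano 3-folds with isolated non-rational loci, \emph{Compositio Math.} \textbf{77} (1991), 335--341.

\bibitem{Is2} S.~Ishii, A Fano 3-fold with the 1-dimensional locus of non-rational singularities, \emph{RIMS K\^oky\^uroku} \textbf{807} (1992), 188--197.

\bibitem{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LS} A.~Liendo, H.~S\"u\ss, Normal singularities with torus actions, \emph{Tohoku Math. J.} \textbf{65} (2013), 105--130.

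\end{thebibliography}
\end{document}
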